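# A Short Proof of the Nabla Formula for Nested Schröder Paths and Domino Tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavey and Lee expressed the area and dinv enumerator of nested Schröder paths, or equivalently of domino tilings of a region $R_\lambda$, through the hook coefficients of $\nabla s_\lambda$. Their proof rests on the Loehr–Warrington formula. We give a direct proof from one $q$-difference equation and one determinant, using only three classical facts about Macdonald polynomials. We also give a short proof of their product formula for the Aztec diamond, and obtain their divisibility conjecture along the way.

## 1. Introduction

Sums over lattice paths weighted by area and dinv are easy to write down and hard to identify with the symmetric functions they compute. The first examples are the $q,t$-Catalan numbers [GH] and the $q,t$-Schröder numbers [EHKK, Hag]. Cavey and Lee [CL] found a formula for nested paths that contains both. This paper proves it from first principles.

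Let $\Lambda$ be the ring of symmetric functions over $\mathbb Q(q,t)$, with Hall inner product $\langle\cdot,\cdot\rangle$. The *nabla operator* [BG] acts on the modified Macdonald polynomials by $\nabla\tilde H_\mu=T_\mu\tilde H_\mu$, where $T_\mu=q^{n(\mu')}t^{n(\mu)}$.

Fix $\lambda\vdash n$ and put $k=\lambda_1-1$. Peel border strips off $\lambda$ one at a time. For $0\le j\le k$, let $n_j$ be the length of the strip that ends in column $\lambda_1-j$ of the top row, or $0$ if there is none. A *$\lambda$-family* consists of vertex-disjoint paths $\pi_0,\dots,\pi_k$ with north, east and diagonal steps, where $\pi_j$ runs from $(j,j)$ to $(j+n_j,j+n_j)$ weakly above $y=x$. Let $\mathcal S_{\lambda,d}$ be the set of those with $d$ diagonal steps. The statistics and the sign below are recalled in Section 2.1.

**Theorem 1.1** ([CL, Theorem 1.1]). *For $\lambda\vdash n$ and $0\le d\le n$,*
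$$\sum_{\pi\in\mathcal S_{\lambda,d}}q^{\mathsf{area}(\pi)}t^{\mathsf{dinv}(\pi)}=\mathsf{sgn}(\lambda)\,\langle\nabla s_\lambda,h_de_{n-d}\rangle .$$

In [CL] this is extracted from the Loehr–Warrington formula [LW], which carries nearly all of the difficulty. Table 1 lists the proofs of that formula known to us. Our argument bypasses it, and assumes neither the Catalan nor the Schröder case.

| Route to Theorem 1.1 | Main input |
|---|---|
| [CL] with [BHMPS] | the elliptic Hall algebra and LLT series |
| [CL] with [KO1] | the Garsia–Haiman–Tesler formula and the column exchange rule |
| [CL] with [KO2] | the compositional shuffle theorem |
| this paper | Macdonald's eigenvalue, Cauchy and specialization formulas |

*Table 1. What each proof depends on.*

The $\lambda$-families correspond to domino tilings of a region $R_\lambda$, and the statistics on tilings in [CL] are transported along this bijection. The tiling polynomial is therefore
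$$P_\lambda(z;q,t)=\sum_d z^d\sum_{\pi\in\mathcal S_{\lambda,d}}q^{\mathsf{area}(\pi)}t^{\mathsf{dinv}(\pi)}.$$
The square shape gives the Aztec diamond.

**Theorem 1.2** ([CL, Theorem 1.3]). *For $n\geq1$,*
$$P_{(n^n)}(z;q,t)=(qt)^{n^2(n-1)/2}\prod_{i,j\ge0,\ i+j<n}(z+q^it^j).$$

We deduce this from the following statement, which is Conjecture 5.1 of [CL].

**Theorem 1.3.** *If the Durfee square of $\lambda$ has side $r$, then*
$$P_\lambda=Q_\lambda\prod_{i,j\ge0,\ i+j<r}(z+q^it^j)\qquad\text{with } Q_\lambda\in\mathbb Z_{\ge0}[z,q,t].$$

To prove Theorem 1.1 we first count tuples of monomer–dimer configurations with no non-intersection condition. Macdonald's difference operator identifies this count with the hook coefficients of $\nabla$ applied to a Cauchy kernel. A determinant then extracts $s_\lambda$ and cancels the intersecting tuples.

Several ideas come from earlier work. Proposition 3.4 is a relative of the Carlsson–Mellit formula for $\nabla$ of the Cauchy kernel [CM], which they prove by triangularity and by counting bundles. The closest precedent for Section 3.3 is the work of Kim and Oh [KO1, KO2], who use Jacobi–Trudi determinants of chains. The string swap in Lemma 3.1 is that of Shareshian and Wachs [SW], and its use in a determinant follows [GV, Gas, SW]. For single Dyck paths, Hawkes [Haw] uses this swap together with a rotation like (3.1), and [BHLY] gives another elementary treatment. Lemma 4.1 is domino shuffling [EKLP] in path coordinates. Lemma 2.1, and the counting of inversions from either end of a step, distill arguments of [CL]. The main new step is to characterize the count by the $q$-difference equation (3.2).

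Section 2 sets up notation and lists the results we quote. Section 3 proves Theorem 1.1. Section 4, which is independent of Section 3, proves Theorems 1.3 and 1.2. Section 5 poses a question.

## 2. Preliminaries

### 2.1. Statistics on $\lambda$-families

We give the point $(x,y)$ the coordinates $(a,i)=(y-x,y)$, called its *level* and *row*. The three steps become
$$N=(1,1),\qquad D=(0,1),\qquad E=(-1,0).$$
A *rise* is an $N$ or $D$ step, and we locate it at its initial vertex. A $\lambda$-family has $n$ rises, and its $\mathsf{area}$ is the sum of their levels. An *inversion* consists of an $N$ step at $(a,i)$ and a rise either at $(a,i')$ with $i'>i$ or at $(a+1,i')$ with $i'\le i$. Then
$$\mathsf{dinv}=\mathsf{adj}(\lambda)+\mathsf{inv},\qquad \mathsf{adj}(\lambda)=\sum_{j:\,n_j>0}(k-j),\qquad \mathsf{sgn}(\lambda)=(-1)^{\mathsf{adj}(\lambda)}.$$
These are the definitions of [CL, §2.1], where the levels are the entries of the area array.

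Write $\lambda=(\alpha_1,\dots,\alpha_r\mid\gamma_1,\dots,\gamma_r)$ in Frobenius notation. The $s$th border strip has $j=k-\alpha_s$ and $n_j=\alpha_s+\gamma_s+1$. Hence $\mathsf{adj}(\lambda)=\sum_s\alpha_s$, and by [Mac, I (1.7)] the paths end in the rows
$$\mathcal E=\{k+1+\gamma_s\}_s\cup\big(\{0,\dots,k\}\setminus\{k-\alpha_s\}_s\big)=\{\lambda'_j+k+1-j:1\le j\le k+1\}.$$
By planarity, any disjoint paths joining the level $0$ vertices in rows $0,\dots,k$ to those in rows $\mathcal E$ form a $\lambda$-family.

Give a set of paths the weight $u^{\#N}q^{\mathsf{area}}t^{\mathsf{inv}}$, and let $Z_\lambda(u)$ be the total weight of the $\lambda$-families. Thus $P_\lambda=z^nt^{\mathsf{adj}(\lambda)}Z_\lambda(1/z)$. Define a linear map $L_u$ on $\Lambda$ by
$$L_u(f)=\sum_du^{n-d}\langle\nabla f,h_de_{n-d}\rangle\qquad(f\text{ homogeneous of degree }n).$$
Theorem 1.1 says that
$$L_u(s_\lambda)=(-t)^{\mathsf{adj}(\lambda)}Z_\lambda(u).\tag{2.1}$$

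### 2.2. Macdonald polynomials

Let $\mathsf P_\mu=P_\mu(y_1,\dots,y_M;q,t^{-1})$ be Macdonald's polynomials. For $\ell(\mu)\le M$ they form a basis of the symmetric polynomials. Recall that $\tilde H_\mu=t^{n(\mu)}J_\mu[X/(1-t^{-1});q,t^{-1}]$. In this normalization, the three facts we need read as follows.

**(M1)** [Mac, VI (3.4), (3.5), (4.15)]. Let $\tau_I$ multiply $y_i$ by $q$ for each $i\in I$, and put
$$\mathcal D(u)=\sum_{j=0}^Mu^jt^{\binom j2}\mathcal D_j,\qquad \mathcal D_j=\sum_{|I|=j}\ \prod_{i\in I,\ l\notin I}\frac{y_i-ty_l}{y_i-y_l}\ \tau_I .$$
Then $\mathcal D(u)\mathsf P_\mu=\prod_{i=1}^M(1+uq^{\mu_i}t^{i-1})\,\mathsf P_\mu$.

**(M2)** [Mac, VI (4.13)]. Put $G(y)=\sum_my^mh_m[X/(1-q)]$. There are $\kappa_\mu\in\mathbb Q(q,t)$ such that
$$G(y_1)\cdots G(y_M)=\sum_\mu\kappa_\mu\mathsf P_\mu\tilde H_\mu.$$

**(M3)** [Mac, VI (8.8)]. Put $\Pi_\mu(u)=\prod_{(i,j)\in\mu}(1+uq^{j-1}t^{i-1})$. Then $\tilde H_\mu[1-v]=\Pi_\mu(-v)$. Equivalently, for $\mu\vdash n$,
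$$\sum_du^{n-d}\langle\tilde H_\mu,h_de_{n-d}\rangle=\Pi_\mu(u).$$

By (M3), $L_u(\tilde H_\mu)=T_\mu\Pi_\mu(u)$ and $\langle\tilde H_\mu,e_n\rangle=T_\mu$. Hence $L_0(f)=\langle f,e_n\rangle$ in degree $n$. This is the ring homomorphism $f\mapsto(\omega f)[1]$, and it sends $G(y)$ to $\prod_{a\ge0}(1+q^ay)$.

We write $[m]!$ and $\binom Mm_t$ for $t$-factorials and $t$-binomial coefficients, and set
$$\operatorname{Sym}F=\sum_{\sigma\in S_M}\sigma\Big(F\prod_{i<l}\frac{y_i-ty_l}{y_i-y_l}\Big).$$
Then $\operatorname{Sym}1=[M]!$ by [Mac, III (1.4)].

### 2.3. A sliding window

Let $\xi\subset\mathbb Z$ be finite and let $p\ge1$. Using open intervals, put
$$h^+(v)=|\xi\cap(v,v+p)|,\qquad h^-(v)=|\xi\cap(v-p,v)|.$$
Call $v\in\xi$ a *top* if $v+p\notin\xi$, and a *bottom* if $v-p\notin\xi$.

**Lemma 2.1.** $\displaystyle\prod_{v\text{ top}}(1+ut^{h^+(v)})=\prod_{v\text{ bottom}}(1+ut^{h^-(v)})$.

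*Proof.* The function $s\mapsto|\xi\cap(s-p,s]|$ vanishes for large $|s|$. Between $s-1$ and $s$ it increases exactly when $s$ is a bottom, going from $h^-(s)$ to $h^-(s)+1$. It decreases exactly when $s-p$ is a top, going from $h^+(s-p)+1$ to $h^+(s-p)$. For each $h$, it goes from $h$ to $h+1$ as often as from $h+1$ to $h$. ∎

## 3. Proof of the Nabla Operator Formula

### 3.1. Stacks

A *piece of level* $a\ge0$ is a *monomer* $\{a\}$ or a *dimer* $\{a,a+1\}$. A *stack* is a finite set of disjoint pieces. It is *grounded* if it has a piece of level $0$.

In a tuple $C=(C_1,\dots,C_M)$ of stacks, a piece of level $a$ in $C_i$ has *position* $aM+i$. An *inversion* consists of a dimer at a position $v$ and a piece at a position in $(v,v+M)$. In other words, a dimer of level $a$ is paired with a piece of level $a$ in a later stack, or of level $a+1$ in an earlier one. Put
$$\mathsf{wt}(C)=u^{\#\text{dimers}}\,q^{\text{sum of levels}}\,t^{\#\text{inversions}}\prod_iy_i^{|C_i|},\qquad \Phi(u)=\sum_C\mathsf{wt}(C).$$
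The coefficient of each monomial in $y$ lies in $K[u]$, where $K=\mathbb Q(t)((q))$. Let $\Phi_m(u)$ be the part of the sum with exactly $m$ grounded stacks.

**Lemma 3.1.** *Fix all stacks except $C_i$ and $C_{i+1}$. Write $y=y_i$ and $y'=y_{i+1}$, and let "symmetric" refer to these two variables.*

*(a) Fix $b$ pieces in $C_i$ and $b'$ pieces in $C_{i+1}$, all contained in $[0,a)$. The total weight of the ways to complete the two stacks with pieces of level at least $a$ is $y^by'^{b'}$ times a symmetric series. This remains true if the multiset of added pieces is prescribed.*

*(b) Let $U$ (resp. $V$) be the total weight when $C_{i+1}$ (resp. $C_i$) is the only grounded stack of the two. There are symmetric series $F_1,F_2$ with*
$$U=y'F_1+tF_2,\qquad V=yF_1+F_2.$$

*Proof.* Fix the multiset of pieces to be shared between the two stacks. Only overlapping pieces form inversions, and inversions with other stacks do not depend on how the pieces are shared.

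Join two pieces when they overlap. No level is covered more than twice, so there are two kinds of connected component. One is a pair of equal pieces, which has one placement and a symmetric weight. The other is a string $\rho_1,\dots,\rho_m$ with increasing midpoints, whose members must alternate between the two stacks. Consecutive members form an inversion exactly when the higher one is in $C_i$. So the two placements of a string contribute the following factors.

| | $\rho_1\in C_i$ | $\rho_1\in C_{i+1}$ |
|---|---|---|
| $m=2s+1$ | $(tyy')^s\,y$ | $(tyy')^s\,y'$ |
| $m=2s$ | $t^{s-1}(yy')^s$ | $t^{s}(yy')^s$ |

Components are placed independently, and each row of the table has a symmetric sum. This proves (a).

In (b), the unique piece of level $0$ is the lowest member of its string, so the placement of that string is prescribed. Collect in $F_1$ the multisets for which this string has odd length, and in $F_2$ the rest. ∎

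By (a) with $a=0$, each $\Phi_m$ is symmetric in $y_1,\dots,y_M$.

If $C_1$ is ungrounded, lower its pieces by one level and move it to the end of the tuple. This subtracts $1$ from every position, so it preserves inversions. Repeating the move and using the symmetry of $\Phi$, we obtain
$$\sum_{C_1,\dots,C_j\text{ ungrounded}}\mathsf{wt}(C)=\tau_{\{1,\dots,j\}}\Phi .\tag{3.1}$$

### 3.2. A $q$-difference equation

We compute $\mathcal D(u)\Phi(u)$ and $\Phi(qu)$ in terms of the $\Phi_m$.

**Lemma 3.2.** $\displaystyle\mathcal D(u)\Phi(u)=\sum_m\Phi_m(u)\prod_{i=m}^{M-1}(1+ut^i)$.

*Proof.* Let $\Psi_J$ be the total weight of the tuples whose grounded stacks are those indexed by $J$. In Lemma 3.1(b) we have $U-tV=(y_{i+1}-ty_i)F_1$. The operator $\operatorname{Sym}$ kills this, because multiplying it by $\prod_{j<l}\frac{y_j-ty_l}{y_j-y_l}$ gives a function antisymmetric in $y_i,y_{i+1}$. So moving an element of $J$ one place to the right multiplies $\operatorname{Sym}\Psi_J$ by $t$. For $|J|=m$ it follows that
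$$\operatorname{Sym}\Psi_J=t^{\sum J-\binom{m+1}2}\operatorname{Sym}\Psi_{\{1,\dots,m\}} .$$
Summing over all such $J$ gives $[M]!\,\Phi_m=\binom Mm_t\operatorname{Sym}\Psi_{\{1,\dots,m\}}$. Thus $\operatorname{Sym}\Psi_{\{1,\dots,m\}}=[m]!\,[M-m]!\,\Phi_m$.

Now apply $\operatorname{Sym}$ to (3.1). The left side of (3.1) is the sum of $\Psi_J$ over $J\subseteq\{j+1,\dots,M\}$. The right side is invariant under $S_j\times S_{M-j}$, so summing over this subgroup first turns it into $[j]!\,[M-j]!\,\mathcal D_j\Phi$. Hence
$$\mathcal D_j\Phi=\sum_mt^{jm}\binom{M-j}m_t\frac{[m]!\,[M-m]!}{[j]!\,[M-j]!}\,\Phi_m=\sum_mt^{jm}\binom{M-m}j_t\Phi_m .$$
Multiply by $u^jt^{\binom j2}$, sum over $j$, and use the $t$-binomial theorem. ∎

**Lemma 3.3.** $\displaystyle\Phi(qu)=\sum_m\Phi_m(u)\prod_{i=0}^{m-1}(1+ut^i)^{-1}$.

*Proof.* Take $p=M$ in Section 2.3. For a finite set $\xi$ of positions, let $w_\xi=\prod_{aM+i\in\xi}q^ay_i$. Consider the tuples whose pieces have positions $\xi$. Any top may carry a dimer, and no other position may. These tuples therefore contribute to $\Phi(u)$ the amount
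$$w_\xi\prod_{v\text{ top}}(1+ut^{h^+(v)}).$$

To compute $\Phi(qu)$, record each dimer instead by its *upper* cell, whose position is larger by $M$. This absorbs the extra factor $q$. Given the recorded set $\xi$, any bottom of positive level may carry a dimer, and no other position may.

We may charge each inversion of two dimers to the one in the later position. A dimer recorded at $v$ then accounts for $h^-(v)$ inversions. So $\xi$ contributes to $\Phi(qu)$ the amount
$$w_\xi\prod_{v\text{ bottom of positive level}}(1+ut^{h^-(v)}).$$
If $\xi$ has $m$ elements of level $0$, they are bottoms with $h^-=0,1,\dots,m-1$. Now apply Lemma 2.1. ∎

**Proposition 3.4.** $\Phi(u)=L_u\big(G(y_1)\cdots G(y_M)\big)$.

*Proof.* The last two lemmas give
$$\mathcal D(u)\Phi(u)=\prod_{i=1}^M(1+ut^{i-1})\cdot\Phi(qu).\tag{3.2}$$
Write $\Phi(u)=\sum_\mu c_\mu(u)\mathsf P_\mu$. By (M1),
$$c_\mu(qu)=c_\mu(u)\prod_{i=1}^M\frac{1+uq^{\mu_i}t^{i-1}}{1+ut^{i-1}} .$$
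The product $\Pi_\mu(u)$ satisfies the same equation. So the power series $c_\mu/\Pi_\mu$ is invariant under $u\mapsto qu$, and $c_\mu(u)=c_\mu(0)\Pi_\mu(u)$.

By (M2) and (M3), the coefficient of $\mathsf P_\mu$ in $L_u(G(y_1)\cdots G(y_M))$ is also a constant multiple of $\Pi_\mu(u)$. It remains to compare the two sides at $u=0$. There are then no dimers, and both sides equal $\prod_i\prod_{a\ge0}(1+q^ay_i)$. ∎

### 3.3. A determinant

For a series $F$ in $y_1,\dots,y_M$, put
$$\operatorname{Alt}F=\sum_{\sigma\in S_M}\operatorname{sign}(\sigma)\cdot\big(\text{coefficient of }y_1^{\sigma(1)-1}\cdots y_M^{\sigma(M)-1}\text{ in }F\big).$$
Interchanging two variables changes the sign of $\operatorname{Alt}F$. Let $w$ be a word of length $M$ in letters $\beta_c,\epsilon_c$ with $c\ge0$, and let $c_i$ be the subscript of its $i$th letter. Define
$$[w]=\operatorname{Alt}\Big(y_1^{c_1}\cdots y_M^{c_M}\sum_C\mathsf{wt}(C)\Big),$$
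where $C_i$ is required to be ungrounded whenever the $i$th letter is a $\beta$. By Lemma 3.1(a), interchanging two adjacent $\beta$'s changes the sign of $[w]$.

Take $M=\lambda_1+\ell(\lambda)$, so that $\mathcal E\subset\{0,\dots,M-1\}$. Let $w_\lambda$ be the word $\beta_0\beta_1\cdots\beta_k$ followed by the letters $\epsilon_c$ for $c\in\{0,\dots,M-1\}\setminus\mathcal E$, in increasing order. Let $w_\lambda^*$ be its rearrangement in the order $\beta_0<\epsilon_0<\beta_1<\epsilon_1<\cdots$.

**Lemma 3.5.** $L_u(s_\lambda)=[w_\lambda]$.

*Proof.* Form an $M\times M$ matrix with one row for each letter of $w_\lambda$. The row lists the coefficients of $y^0,\dots,y^{M-1}$ in $y^cG(qy)$ for the letter $\beta_c$, and in $y^cG(y)$ for the letter $\epsilon_c$. By Proposition 3.4 and (3.1), $L_u$ sends the determinant to $[w_\lambda]$.

Dividing all these series by $G(y)$ is a unitriangular column operation. The $\epsilon$ rows become unit vectors, and $G(qy)/G(y)=\sum_m(-1)^me_my^m$. Since $\sum\mathcal E-\binom{k+1}2=n$, Laplace expansion gives the determinant as
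$$(-1)^n\det\big((-1)^{c-j}e_{c-j}\big)_{0\le j\le k,\ c\in\mathcal E}=\det(e_{\lambda'_i-i+j})=s_\lambda.\qquad∎$$

**Lemma 3.6.** $[w_\lambda]=(-t)^{\mathsf{adj}(\lambda)}[w_\lambda^*]$.

*Proof.* Consider words that agree outside places $i,i+1$, and display only those two letters. Sum Lemma 3.1(b) over the other stacks, absorbing the powers of the other variables into $F_1$ and $F_2$. Let $F_0$ be the symmetric contribution in which both stacks are ungrounded. Interchanging $y$ and $y'$ in the second line, we have
$$\begin{aligned}[\beta_a\epsilon_b]&=\operatorname{Alt}\big(y^ay'^b(F_0+y'F_1+tF_2)\big),\\ [\epsilon_b\beta_a]&=-\operatorname{Alt}\big(y^ay'^b(F_0+y'F_1+F_2)\big).\end{aligned}$$
Let $a>b$. Both $\phi=\sum_{b<c<a}y^cy'^{a+b-c}$ and $y^ay'^{b+1}+y'\phi$ are symmetric. Therefore
$$\operatorname{Alt}(y^ay'^{b+1}F_1)=-\operatorname{Alt}(\phi\,y'F_1)=-\sum_{b<c<a}[\beta_c\epsilon_{a+b-c}],$$
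and so
$$[\beta_a\epsilon_b]+t[\epsilon_b\beta_a]=(1-t)\Big([\beta_a\beta_b]-\sum_{b<c<a}[\beta_c\epsilon_{a+b-c}]\Big).$$
Suppose the two places are immediately preceded by $\beta_b\beta_{b+1}\cdots\beta_{a-1}$. Then every word on the right repeats a letter within a run of $\beta$'s, so the right side vanishes. In this situation, moving $\epsilon_b$ to the left of $\beta_a$ costs a factor $-t$.

The letters of $w_\lambda$ that must move are the $\epsilon_b$ with $b=k-\alpha_s$. For $s=1,\dots,r$ in turn, move this letter past $\beta_k,\dots,\beta_{b+1}$. Each move is of the kind just described, and there are $\sum_s\alpha_s=\mathsf{adj}(\lambda)$ of them. ∎

**Lemma 3.7.** $[w_\lambda^*]=Z_\lambda(u)$.

*Proof.* Give $\epsilon_c$ the *source* $(0,c)$ and $\beta_c$ the source $(1,c)$. Turn $C_i$ into an infinite upward path from the source of the $i$th letter. From a vertex of level $a$, the path takes the step $(1,1)$, $(2,1)$ or $(1,0)$ according as $C_i$ has a monomer of level $a$, a dimer of level $a$, or neither. It eventually stays in row $c_i+|C_i|$.

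Draw the vertex $(a,c)$ at the point $(2c-a,a)$. The three steps then point up-right, straight up and up-left, and they meet only at vertices. The word $w_\lambda^*$ lists the sources from left to right.

*Cancellation.* Suppose two consecutive paths meet. Choose the lexicographically least $(a,i)$ such that paths $i$ and $i+1$ share a vertex of level $a$. Changing the pieces of level at least $a$ in $C_i$ and $C_{i+1}$ does not affect this choice. The two paths are in the same row at level $a$. By Lemma 3.1(a), the sum of $y_1^{c_1}\cdots y_M^{c_M}\mathsf{wt}(C)$ over all such changes is symmetric in $y_i,y_{i+1}$, so $\operatorname{Alt}$ kills it.

In the remaining tuples each path stays strictly to the left of the next. Hence $[w_\lambda^*]$ counts, with sign $+$, the systems of disjoint upward paths whose final rows are $0,\dots,M-1$.

*Bijection.* Let $\mathcal V=\{(a,c):a\ge0,\ 0\le c<M\}$. Let $S$ and $S'$ be the sets of initial and final vertices of a $\lambda$-family. Encode such a family by the map $f$ that sends each vertex of a path to the next one and fixes the unused vertices. The maps that arise are exactly the bijections $f:\mathcal V\setminus S'\to\mathcal V\setminus S$ that move finitely many vertices and satisfy $f(v)-v\in\{0,D,N,E\}$.

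Put $g(v)=f(v)+(1,0)$. Then $g$ is a bijection from $\mathcal V\setminus S'$ onto the same set with the sources removed. It satisfies
$$g(v)-v\in\{(1,0),(1,1),(2,1),0\},$$
with the first value for all but finitely many $v$. Such maps $g$ encode, in the same way, exactly the systems of upward paths counted above.

Under this bijection, $D$ and $N$ steps become monomers and dimers at the same vertices. Consider a dimer at $(a,c)$. In the drawing, a piece at $(a,c')$ lies on a later path exactly when $c'>c$. A piece at $(a+1,c')$ lies on an earlier path exactly when $c'\le c$. So the two notions of inversion agree, and the weights are equal. ∎

*Proof of Theorem 1.1.* Lemmas 3.5, 3.6 and 3.7 combine to give (2.1). ∎

**Example 3.8.** For $\lambda=(2)$ we have $w_\lambda=\beta_0\beta_1\epsilon_0$ and $w_\lambda^*=\beta_0\epsilon_0\beta_1$. The nontrivial path is $NDE$ or $NNEE$, so $Z_\lambda=qu(1+u)$. Thus $L_u(s_2)=-qt\,u(1+u)$, in agreement with $\nabla s_2=-qt\,s_{11}$.

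## 4. Linear Factors and Partitions of Square Shape

In this section a *family* is any finite set of disjoint $N,D,E$ paths in the quadrant $a,i\ge0$ that begin and end on level $0$. One-vertex paths are allowed. The *base* $B$ of a family consists of its set of starting rows, its set of ending rows, and the set $J$ of rows that contain a rise of level $0$.

The base determines the number $c_i$ of rises in row $i$. We call $\max_ic_i$ its *depth*. Let $Z_B(u)$ be the total weight of the families with base $B$. Let $Z_B^\circ(u)$ be the total weight of those having no $D$ step on level $0$ or $1$.

### 4.1. Shuffling

**Lemma 4.1.** *Let $B$ be the base of some family, and put $m=|J|$ and $c=\sum_ic_i$. Then*
$$Z_B(u)=q^{-c}\prod_{j=0}^{m-1}\frac{1+ut^j}{ut^j}\cdot Z_B^\circ(qu).$$

*Proof.* Throughout, an inequality is imposed whenever its entries exist. A *pattern* is an integer array $(a_{i,l})_{1\le l\le c_i}$ such that
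$$a_{i,1}>\dots>a_{i,c_i}\ge0,\qquad a_{i+1,l}\le a_{i,l}+1\le a_{i+1,l-1},$$
and row $i$ contains $0$ exactly when $i\in J$. We encode both kinds of family by labeled patterns.

Given a family with base $B$, list the rises in row $i$ from highest to lowest. Record their levels $a_{i,l}$, with labels $\nu_{i,l}=1$ for $N$ and $0$ for $D$. Paths begin and end beneath all the others, so a path keeps its index $l$ from row to row. The families with base $B$ thus correspond to the labeled patterns satisfying
$$a_{i+1,l}\le a_{i,l}+\nu_{i,l}<a_{i+1,l-1}.\tag{4.1}$$

For a family counted by $Z_B^\circ$, instead let $a_{i,l}+1$ be the level at which the rise *ends*, and call its label $\nu'_{i,l}$. The rise starts on level $a_{i,l}+1-\nu'_{i,l}$. Substituting in (4.1), these families correspond to the labeled patterns with $\nu'=1$ at every zero entry and
$$a_{i+1,l}\le a_{i,l}+\nu'_{i+1,l},\qquad a_{i,l}+\nu'_{i+1,l-1}<a_{i+1,l-1}.\tag{4.2}$$
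The starting levels automatically decrease along a row. This follows from (4.1), except for a rise that begins a path, which starts on level $0$ beneath the others.

Choose $p$ so that $p-1$ exceeds every ending row, and give $(a,i)$ the position $a(p-1)+i$. An $N$ step adds $p$ to the position, and a $D$ step adds $1$. Fix a pattern, let $|a|$ be the sum of its entries, and let $\xi$ be the set of positions of the vertices $(a_{i,l},i)$.

The inequalities restrict a label only when two entries occupy positions $v$ and $v+p$. Such a pair forces the same value on $\nu$ at $v$ and on $\nu'$ at $v+p$. This value is $1$ if the two entries have the same index $l$, and $0$ otherwise. So the free labels $\nu$ are at the tops of $\xi$, and the free labels $\nu'$ are at the bottoms of positive level.

An $N$ step from $v$ to $v+p$ forms an inversion with each rise that starts in $(v,v+p)$. The total is unchanged if we count the rises that *end* in this interval. Indeed, two $N$ steps with overlapping intervals are counted once either way, and a $D$ step starts in the interval exactly when it ends there. The weights are therefore as follows.

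- In $Z_B(u)$ the pattern gives $q^{|a|}$, and a label $\nu=1$ at $v$ gives $ut^{h^+(v)}$.
- In $Z_B^\circ(qu)$ the pattern gives $q^{|a|+c}$, and a label $\nu'=1$ at $v$ gives $ut^{h^-(v)}$.

Since $h^+(v)=h^-(v+p)$, the labels forced by pairs contribute equally to the two sums. The $m$ zero entries are bottoms with $h^-=0,\dots,m-1$, and they contribute $\prod_{j<m}ut^j$ to the second sum. By Lemma 2.1, the free labels in the first sum give $\prod_{j<m}(1+ut^j)$ times what they give in the second. ∎

### 4.2. Proof of Theorem 1.3

Put $\Theta_r(u)=\prod_{i,j\geq0,\ i+j<r}(1+uq^it^j)$, so that
$$\Theta_r(u)=\Theta_{r-1}(qu)\prod_{j=0}^{r-1}(1+ut^j).$$
We claim that if $B$ has depth at least $r$, then $Z_B/\Theta_r$ is a Laurent polynomial in $u,q,t$ with nonnegative integer coefficients. We use induction on $r$. The case $r=0$ is trivial.

Take a family counted by $Z_B^\circ$. Delete its vertices on levels $0$ and $1$, and lower the rest by two levels. The result is a family, with some base $B'$.

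Once the deleted steps and $B'$ are fixed, the upper part may be any family with base $B'$. An inversion between the two parts involves an $N$ step of level $1$ and a rise of level $2$, and the rows of the latter are recorded in $B'$. Hence $Z_B^\circ$ is a sum of monomials times polynomials $Z_{B'}$.

Each such $B'$ has depth at least $r-1$. To see this for $r\ge2$, choose a row $i$ with at least $r$ rises. The $r$th of them ends on level at least $1$, since there is no $D$ step on level $0$. By (4.1), row $i+1$ then has at least $r-1$ rises of level at least $2$.

Finally, $|J|\ge r$, because every nontrivial path begins with a rise of level $0$. The claim now follows from Lemma 4.1 and the induction hypothesis.

In a $\lambda$-family, each of the $r$ nontrivial paths has a rise in row $k$. So $Z_\lambda$ is a sum of polynomials $Z_B$ of depth $r$. Substituting $u=1/z$ shows that $Q_\lambda$ is a Laurent polynomial with nonnegative integer coefficients. It is a polynomial, since $\prod(z+q^it^j)$ is divisible by none of $z,q,t$. ∎

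### 4.3. Proof of Theorem 1.2

Let $\lambda=(n^n)$, and number the paths $l=0,\dots,n-1$ from the inside. Path $l$ runs from row $n-1-l$ to row $n+l$, so it has $2l+1$ rises.

Every path has a rise in row $n-1$, and the one on path $l$ has level at least $l$. Thus path $l$ begins with $l$ steps $N$ and has at most $l+1$ steps $D$. If equality holds for all $l$, then induction on $l$ shows that path $l$ is $N^lD^{l+1}E^l$. Indeed, it never goes above level $l$, and its last rise must clear the vertex $(l-1,n+l-1)$ of path $l-1$.

So $P_\lambda$ has degree $\binom{n+1}2$ in $z$, which is the number of linear factors in Theorem 1.3. It follows that $Q_\lambda=q^{\mathsf{area}}t^{\mathsf{dinv}}$ for this one family.

For $0\le a<n$, its rises of level $a$ occupy rows $a,\dots,a+n-1$, and those in rows at most $n-2$ are $N$ steps. Its area is therefore $n\binom n2$. Each of its $\binom n2$ steps $N$, say at $(a,i)$, accounts for $(a+n-1-i)+(i-a)=n-1$ inversions. Since $\mathsf{adj}(\lambda)=\binom n2$, its dinv is also $n\binom n2$. Hence $Q_\lambda=(qt)^{n^2(n-1)/2}$. ∎

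## 5. An Open Problem

Our argument gives the hook coefficients of $\nabla s_\lambda$, but not the full Loehr–Warrington formula. The restriction enters through (3.2), which reflects the product formula (M3). Is there an equally short difference equation for stacks whose pieces carry arbitrary labels?
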